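\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newcommand{\D}{\mathsf D}
\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IG}{\mathbb G}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\sym}{\mathfrak S}
\newcommand{\reg}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\hG}{\widehat G}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Sym}{\mathsf{Sym}}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
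\DeclareMathOperator{\CC}{\mathsf C}
\DeclareMathOperator{\HH}{\mathsf{HH}}
\DeclareMathOperator{\cl}{\mathsf{cl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[Decompositions for Imprimitive Reflection Groups]{Semi-Orthogonal Decompositions for Imprimitive Reflection Groups of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=G(m,e,n)$ act on $V=\IC^n$. For most of these groups, some quotient $V^g/\CC(g)$ is singular, so the conjecture of Polishchuk and Van den Bergh does not apply. For all $m,e,n$, we construct a semi-orthogonal decomposition of $\D_G(V)$ whose pieces are explicit noncommutative resolutions of these quotients. If $e\le4$ or $n\le4$, we refine it into derived categories of toric orbifolds, and for $e\le2$ into derived categories of crepant resolutions. The case $n=2$ is a theorem of Krug.
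\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act on a smooth complex variety $X$. The Hochschild homology of the equivariant derived category $\D_G(X)$ splits into contributions of the quotients $X^{(g)}:=X^g/\CC(g)$ of the fixed point loci by the centralisers. For a linear action on $V$, for instance,
\begin{equation}\label{eq:HH}
\HH_0(\D_G(V))\cong\bigoplus_{[g]}\reg(V^{(g)})\,,
\end{equation}
with one summand for each conjugacy class. Polishchuk and Van den Bergh proposed a condition under which the category itself should split.

\begin{conjecture}[\cite{PvdB}]\label{conj}
If the action is faithful and all $X^{(g)}$ are smooth, then $\D_G(X)$ has a semi-orthogonal decomposition with one piece $\D(X^{(g)})$ for each conjugacy class $[g]$.
\end{conjecture}

They proved this for $G(m,1,n)$ and for the Weyl groups of types $A$, $B$, $G_2$, $F_4$. Krug \cite{Krug} proved it for $G(m,e,2)$, and Ishii and Nimura \cite{IN} for all reflection groups of rank two and the real ones of rank three. For actions on projective curves, there is a recent counterexample \cite{Pan}. We only consider linear actions.

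Krug expressed the hope of extending his theorem to the imprimitive groups $G(m,e,n)$ of higher rank. However, they satisfy the hypothesis of Conjecture \ref{conj} only if $e=1$, or $n\le2$, or $(e,n)=(2,3)$. In all other cases, a new kind of piece is unavoidable.

\begin{prop}\label{prop:noaffine}
Let $G=G(m,e,n)$ with $e,n\ge3$, or with $e=2$ and $n\ge4$. Then $\D_G(\IC^n)$ has no semi-orthogonal decomposition into derived categories of smooth affine varieties.
\end{prop}

The problem of decomposing $\D_G(V)$ when some $V^{(g)}$ are singular was posed in \cite{PvdB}. There, the Springer correspondence is used to obtain decompositions for the Weyl groups of types $D$ and $E$, in which noncommutative resolutions appear. For finite subgroups of $\mathsf{GL}_3$, Kawamata \cite{Kaw3} constructed decompositions with geometric pieces.

We treat all imprimitive groups. For $g\in G(m,e,n)$, the $G(m,1,n)$-conjugacy class of $g$ may split into several $G(m,e,n)$-classes $[h]$. We write $Y_g$ for the disjoint union of the corresponding $V^{(h)}$, all of which are isomorphic to $V^{(g)}$. An algebra is called \emph{regular} if all its finitely generated modules have finite projective dimension. A \emph{noncommutative resolution} of $Y_g$ means a regular algebra which is finite, torsion-free and generically a matrix algebra over its centre, the centre being reduced with normalisation $\reg(Y_g)$.

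\begin{theorem}\label{thm:all}
Let $G=G(m,e,n)$ act on $V=\IC^n$. There is a semi-orthogonal decomposition
\[
\D_G(V)=\bigl\langle\D(\Lambda_1),\dots,\D(\Lambda_s)\bigr\rangle
\]
in which each $\Lambda_j$ is a noncommutative resolution of $Y_{g_j}$ for some $g_j\in G$. Explicitly, $\Lambda_j$ is a polynomial ring over the algebra of a periodic poset. This poset is a product of copies of $\IZ$ and of the posets $\cB(f,K)$ of Section \ref{subsect:strips}, where $f\mid e$ and $K\subset\{1,\dots,f-1\}$.
\end{theorem}

For fixed $e$, the list of posets $\cB(f,K)$ is finite and does not depend on $m$ or $n$. Decomposing them further gives geometric pieces.

\begin{theorem}\label{thm:toric}
If $e\le4$ or $n\le4$, there is a semi-orthogonal decomposition
\[
\D_G(V)=\bigl\langle\D(\cY_1),\dots,\D(\cY_t)\bigr\rangle
\]
in which each $\cY_j$ is a smooth toric Deligne--Mumford stack with a proper birational morphism to $V^{(g_j)}$ for some $g_j\in G$. If $e\le2$, each $\cY_j$ can be chosen to be a crepant resolution of $V^{(g_j)}$ by a smooth variety.
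\end{theorem}

For $n=2$, this gives back the main theorem of \cite{Krug}; see Section \ref{subsect:ranktwo}. The case $n=3$ overlaps with \cite{Kaw3}, and the case $m=e=2$ with the discussion of type $D$ in \cite{PvdB}. We do not know whether Theorem \ref{thm:toric} holds when both $e$ and $n$ are at least $5$.

Our first step is a filtration indexed by the partitions of $n$. It is modelled on the stratification of representations of Iwahori and parahoric Lie algebras by Weyl modules \cite{FKMO}, \cite{FKM}, which Kato \cite{Kato} related to $G(m,1,n)$. The moves of Section \ref{subsect:moves} play the role of the Demazure functors in that theory, and the resulting posets are versions of the semi-infinite Bruhat order; compare \cite{Ishii}. We do not use these results, but deduce the filtration directly from the theorem of \cite{PvdB} for the symmetric group. The second step rests on a periodic analogue of the fact that Bruhat intervals in finite Coxeter groups are Coxeter matroids \cite{CDM}. We derive it from a theorem of Dyer \cite{Dyer}.

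\medskip
\noindent\textbf{Organisation of the Paper and Structure of the Proof.}
Section \ref{sect:gen} collects facts on Verdier quotients and introduces the posets. In Section \ref{sect:G}, we describe the varieties $V^{(g)}$, and filter $\D_G(V)$ by poset algebras. In Section \ref{sect:sod}, we cut these posets into smaller ones and prove Theorem \ref{thm:all}. Theorem \ref{thm:toric} is proved in Section \ref{sect:toric}, and Proposition \ref{prop:noaffine} in Section \ref{sect:final}.

\medskip
\noindent\textbf{Conventions.}
We work over $\IC$. The letter $\D$ denotes bounded derived categories of coherent sheaves or finitely generated modules. All triangulated categories carry their natural dg enhancements. Partitions are ordered lexicographically. A poset is called contractible if its order complex is.

\section{Generalities on Quotient Categories and Posets}\label{sect:gen}

\subsection{Filtrations}
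A triangulated category is \emph{filtered by} the algebras $\Lambda_1,\dots,\Lambda_s$ if it has an exhaustive chain of thick subcategories $0=\cD_0\subset\dots\subset\cD_s$ such that the idempotent completion of $\cD_j/\cD_{j-1}$ is $\Perf(\Lambda_j)$. Filtrations of the $\Perf(\Lambda_j)$ refine such a chain.

\begin{lemma}\label{lem:admissible}
Let $R$ be a commutative noetherian ring, $\cD$ an idempotent complete $R$-linear triangulated category, and $\cD'\subset\cD$ a thick subcategory filtered by regular algebras $\Lambda_1,\dots,\Lambda_s$. If $\Hom^*(X,Y)$ is finitely generated over $R$ for all $X\in\cD'$ and $Y\in\cD$, then $\cD=\langle\cD'^\perp,\D(\Lambda_s),\dots,\D(\Lambda_1)\rangle$.
\end{lemma}

\begin{proof}
We argue as in \cite[Lem.\ 1.1.1]{PvdB}. Let $X\in\cD_1$ correspond to $\Lambda_1$. For every $Y$, the complex $\RHom(X,Y)$ is perfect over $\Lambda_1$, and the cone of $\RHom(X,Y)\otimes^L_{\Lambda_1}X\to Y$ lies in $\cD_1^\perp$. Hence $\cD=\langle\cD_1^\perp,\cD_1\rangle$, and we continue with $\cD_1^\perp\cong\cD/\cD_1$.
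\end{proof}

\begin{lemma}\label{lem:compatible}
Let $\cI,\cF\subset\cD$ and $\cF_0\subset\cI\cap\cF$ be triangulated subcategories. Call $F\in\cF$ \emph{approximable} if there is a morphism $F_0\to F$ with $F_0\in\cF_0$ and cone in $\cI^\perp$. The approximable objects form a triangulated subcategory. If it is all of $\cF$, then $\cI/\cF_0\to\cD/\cF$ is fully faithful, and $\Hom_{\cD/\cF}(\cI,\cI^\perp)=0$.
\end{lemma}

\begin{proof}
The first claim follows from $\Hom(\cF_0,\cI^\perp)=0$. If all objects are approximable, then $\cF_0=\cI\cap\cF$, and every morphism from $\cI$ to $\cF$ factors through $\cF_0$. This is the standard criterion for full faithfulness.

Finally, consider a roof $I\to N'\leftarrow N$ with $I\in\cI$ and $N\in\cI^\perp$, where $N\to N'$ has cone $F\in\cF$. The morphism $F_0\to F$ lifts to $N'$. The cone $N''$ of the lift lies in $\cI^\perp$. So $I\to N''$ vanishes, while $N'\to N''$ is invertible in $\cD/\cF$.
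\end{proof}

\subsection{Periodic Posets}
A \emph{periodic poset} $(\cP,M)$ is a poset with finite intervals, together with an action with finitely many orbits of a finitely generated abelian group $M$, written multiplicatively. Its algebra is the subalgebra
\[
\Lambda(\cP,M)=\bigoplus_{p,p'}\bigl\langle\mu\in M\mid\mu p\le p'\bigr\rangle_\IC
\]
of a matrix algebra over $\IC[M]$, where $p,p'$ run through orbit representatives. Let $P_p$ be the presheaf on $\cP$ which is constant equal to $\IC$ on $\{p'\mid p'\le p\}$ and zero elsewhere. Presheaves $Y,Y'$ with finite resolutions by the $P_p$ induce perfect $\Lambda(\cP,M)$-modules. We denote them by the same letters, and have $\Hom^*(Y,Y')=\bigoplus_{\mu}\Hom^*_\cP(\mu Y,Y')$.

We say that $(\cP,M)$ \emph{decomposes into} periodic posets $(\cP_j,M_j)$ if, for every polynomial ring $B$, the category $\Perf(B\otimes\Lambda(\cP,M))$ is filtered by the algebras $B\otimes\Lambda(\cP_j,M_j)$. The factor $B$ plays no role in the arguments, and we suppress it.

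\begin{lemma}\label{lem:quotient}
Let $\cP'\subset\cP$ be $M$-invariant. Assume that $[p,p']\cap\cP'$ is empty or contractible for all $p\le p'$ outside $\cP'$. Then, for $p,p'\notin\cP'$, the space $\Hom^*(P_p,P_{p'})$ in the quotient by the $P_q$, $q\in\cP'$, is concentrated in degree zero. A basis is given by the $\mu\in M$ with $\mu p\le p'$ and $[\mu p,p']\cap\cP'=\emptyset$.
\end{lemma}

\begin{proof}
Morphisms in the quotient are computed by the augmented bar complex \cite{Drinfeld}. The summand belonging to $\mu$ is the augmented chain complex of the order complex of $[\mu p,p']\cap\cP'$.
\end{proof}

\subsection{Strips}\label{subsect:strips}
Fix $m\ge1$. A \emph{path of size $k$} is a non-decreasing function $b\colon\IZ\to\IZ$ with $b(i+m)=b(i)+k$. Its \emph{increment} $w(i)=b(i)-b(i-1)$ is a function on $\IZ/m$ with total sum $|w|=k$.

Let $0\le\alpha\le\beta$ be integer-valued functions on $\IZ/m$, and let $K=\{k_1<\dots<k_r\}$ with $|\alpha|<k_1$ and $k_r<|\beta|$. The \emph{strip} $\cP(\alpha,\beta;K)$ is the set of tuples of paths of sizes $k_1,\dots,k_r$ whose increments satisfy
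\[
\alpha\le w^1\le\dots\le w^r\le\beta\,.
\]
It is ordered by pointwise comparison of all the paths. We also allow \emph{rigid} strips, consisting of one path with prescribed increment $\alpha=\beta$. These are isomorphic to $\IZ$.

For $f\mid m$, let $M(K,f)$ be the abelian group with generators $z$ and $u_k$, $k\in K$, and the relation
\[
z^f=\prod_{k\in K}u_k^k\,.
\]
Consider a product of strips whose sets of sizes partition $K$, and whose bounds $\alpha,\beta$ have period $m/f$. The group $M(K,f)$ acts on it as follows. The element $u_k$ subtracts $1$ from the path of size $k$, and $z$ replaces every path $b(i)$ by $b(i-m/f)$. We write $M_+\subset M(K,f)$ for the monoid of those $\mu$ for which $\mu^f$ is a monomial in the $u_k$ with non-negative exponents.

We will often \emph{freeze} the paths with sizes in some $K^\circ\subset K$. This means that we fix them and pass to their stabiliser. Let $f'$ be the order of the subgroup of $\IZ/f$ preserving their increments. Then $f'\mid k$ for all $k\in K^\circ$, and the stabiliser is $M(K\setminus K^\circ,f')$, with generator $z'=z^{f/f'}\prod_{k\in K^\circ}u_k^{-k/f'}$.

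Finally, $\cB(f,K)$ denotes the strip $\cP(0,1;K)$ for $m=f$. For general $m$, a strip is \emph{$f$-thin} if it is rigid, or if $\beta-\alpha$ is the indicator function of a coset of $(m/f)\IZ$. In the latter case, it is isomorphic to $\cB(f,K-|\alpha|)$, and the group acts by translating the argument and adding constants to the paths.

\section{Equivariant Sheaves for Imprimitive Reflection Groups}\label{sect:G}

\subsection{Fixed Point Loci}
Let $m=de$ and $\hG=G(m,1,n)=\mu_m^n\rtimes\sym_n$. Let $\psi\colon\hG\to\mu_e$ send a monomial matrix to the $d$-th power of the product of its non-zero entries. Then $G=G(m,e,n)$ is the kernel of $\psi$. Fix a generator $\zeta$ of $\mu_m$. A cycle of $g\in\hG$ has \emph{colour} $c\in\IZ/m$ if the product of its entries is $\zeta^c$.

\begin{lemma}\label{lem:Yg}
Let $g\in G$ have $s_k$ cycles of length $k$ and colour $0$. Let $f$ be the greatest common divisor of $e$ and of the lengths and colours of the other cycles. Then $Y_g$ is the normalisation of
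\[
\Bigl\{z^f=\prod_ku_k^k\Bigr\}\subset\IA^1\times\prod_k\Sym^{s_k}\IA^1\,,
\]
where $u_k$ is the product of the coordinates on $\Sym^{s_k}\IA^1$.
\end{lemma}

\begin{proof}
We have $Y_g=(\mu_e\times V^g)/\CC_{\hG}(g)$, with the action on $\mu_e$ given by $\psi$. Up to conjugation, the centraliser is generated by the cycles, the scalars on each cycle, and permutations of equal cycles. The part belonging to the non-zero colours acts trivially on $V^g$, and its image in $\mu_e$ has index $f$. The remaining part has quotient $\prod_k\Sym^{s_k}(\IA^1/\mu_m)$ on $V^g$, and a scalar $\zeta$ on a $k$-cycle acts on $\mu_f$ by $\zeta^{km/f}$. So $Y_g$ is the normal cover obtained by extracting an $f$-th root of $\prod u_k^k$.
\end{proof}

\subsection{Induced Sheaves}
Let $\reg(V)=\IC[x_1,\dots,x_n]$. A composition $\mu=(\mu_1,\dots,\mu_l)$ of $n$ divides the variables into \emph{parts}. For $\ba\in\IZ^l$, let $x^\ba$ be the Laurent monomial in which each variable of the $j$-th part has exponent $a_j$. We call $a_j$ the \emph{position} of this part. Set
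\[
Q(\mu,\ba)=\Ind_{\mu_m^n\rtimes\sym_\mu}^{\hG}\bigl(x^\ba\,\reg(V)\bigr)\,.
\]
These sheaves are projective and generate $\D_{\hG}(V)$. Increasing a position gives a subsheaf, increasing it by $m$ gives an isomorphic sheaf, and $Q(\mu,\ba)^\vee\cong Q(\mu,-\ba)$. Frobenius reciprocity gives
\begin{equation}\label{eq:Hom}
\Hom\bigl(Q(\mu,\ba),Q(\nu,\bc)\bigr)=\Bigl(\bigotimes_j\Sym^{\nu_j}U_{c_j}\Bigr)_\mu\,,\qquad U_c=\bigoplus_i\bigl\langle x^t\mid t\ge c,\ t\equiv a_i\bmod m\bigr\rangle\,.
\end{equation}
The subscript selects the component of degree $\mu_i$ in the $i$-th summand, for all $i$. Note that $\dim U_c/U_{c+1}$ is the number of parts of the source with position $\equiv c$.

For a partition $\lambda$, let $\cF_\lambda$ be the triangulated subcategory generated by those $Q(\mu,\ba)$ whose \emph{shape}, the decreasing rearrangement of $\mu$, is greater than $\lambda$. We fix $\lambda=(\lambda_1\ge\dots\ge\lambda_l>0)$ and write
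\[
Q_\ba=Q(\lambda,\ba)\,,\qquad r_k=\lambda_k-\lambda_{k+1}\,,\qquad K=\{k\mid r_k>0\}\,,\qquad A=\reg\Bigl(\prod_{k\in K}\Sym^{r_k}\IA^1\Bigr)\,.
\]
Then $A=B[u_k\mid k\in K]$, where $B$ is a polynomial ring and $u_k$ is the product of the coordinates on the $k$-th factor. Our aim is to compute the morphisms between the $Q_\ba$ modulo $\cF_\lambda$.

\subsection{The Symmetric Group}
In this subsection, $m=1$. We use \cite[Thm.\ B]{PvdB} for the affine line, twisted by the sign character and indexed by transposed partitions. It provides an $\sym_n$-equivariant $\reg(V)\otimes A$-module $N_\lambda$ which is finite and flat over $A$. Its general fibre is $\Ind_{\sym_{\lambda'}}^{\sym_n}(\mathsf{sgn})$, supported on the orbit of the point in which the coordinates of the $k$-th factor are repeated $k$ times. The functor $N_\lambda\otimes_A-\colon\D(A)\to\D_{\sym_n}(V)$ is fully faithful with admissible image $\cM_\lambda$, and
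\[
\D_{\sym_n}(V)=\langle\cM_{(n)},\dots,\cM_{(1^n)}\rangle
\]
with the partitions in decreasing order.

By Young's rule, $N_\lambda^{\sym_\mu}=0$ for $\mu>\lambda$, and $N_\lambda^{\sym_\lambda}$ is free of rank one over $A$. In a general fibre, an $\sym_\lambda$-invariant vector is supported on points whose coordinates within each part are distinct. At such a point, the $j$-th part consists of the values of multiplicity at least $j$. Therefore,
\begin{equation}\label{eq:partproduct}
\text{the product of the variables of the $j$-th part acts on $N_\lambda^{\sym_\lambda}$ by }\prod_{k\in K,\,k\ge j}u_k\,.
\end{equation}

\begin{lemma}\label{lem:typeA}
In $\D_{\sym_n}(V)/\cF_\lambda$, the graded endomorphism algebra of $Q_0$ is concentrated in degree zero. Its action on $\Hom(Q_0,N_\lambda)=N_\lambda^{\sym_\lambda}$ identifies it with $A$.
\end{lemma}

\begin{proof}
Let $\cE={}^\perp\langle\cM_\mu\mid\mu<\lambda\rangle$ and $\cE'={}^\perp\langle\cM_\mu\mid\mu\le\lambda\rangle$. The left adjoint of $N_\lambda\otimes_A-$ induces an equivalence $\cE/\cE'\cong\D(A)$. We have $Q_0\in\cE$ and $\RHom(Q_0,N_\lambda\otimes_AF)=N_\lambda^{\sym_\lambda}\otimes_AF$. So $Q_0$ is sent to a free module of rank one. In particular, $Q_0$ and $\cE'$ generate $\cE$. By descending induction on $\lambda$, the category $\cE'$ is the thick closure of $\cF_\lambda$.
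\end{proof}

\subsection{Moving the Parts}\label{subsect:moves}
Let $m$ be arbitrary again. On the torus $V^\circ\subset V$, the functions $x_i^m$ identify $[V^\circ/\hG]$ with $[\IG_m^n/\sym_n]$. Hence $N_\lambda$ gives a sheaf on $[V^\circ/\hG]$, whose direct image on $V$ we call $N^\circ$. The functor $\Hom^*(-,N^\circ)$ kills $\cF_\lambda$, and sends every $Q_\ba$ to the same free module of rank one over $A^\circ:=A[u_k^{-1}\mid k\in K]$. This defines maps
\[
\rho\colon\Hom_{\D_{\hG}(V)/\cF_\lambda}(Q_\ba,Q_\bc)\to A^\circ\,,
\]
which are compatible with composition and send inclusions to $1$.

\begin{lemma}\label{lem:moves}
The following hold for morphisms modulo $\cF_\lambda$, where congruences are modulo $m$.
\begin{enumerate}
\item[(i)] Multiplying $m$, $\ba$ and $\bc$ by a positive integer $N$ changes neither $\Hom^*(Q_\ba,Q_\bc)$ nor $\rho$.
\item[(ii)] If no $a_i$ is congruent to $c_j$, then $\Hom^*(Q_\ba,Q_{\bc+e_j})\to\Hom^*(Q_\ba,Q_\bc)$ is bijective.
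\item[(iii)] The same holds if $m\ge2$, exactly one $a_i$ is congruent to $c_j$, and $c_{j'}\equiv c_j$ for some $j'<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case, we apply Lemma \ref{lem:compatible} with $\cF=\cF_\lambda$. The category $\cI$ is generated by a class of sheaves $Q(\mu,\ba)$, and $\cF_0$ by the members of this class with shape greater than $\lambda$.

For (i), take the sheaves for $G(mN,1,n)$ whose positions are all divisible by $N$. By \eqref{eq:Hom}, pull-back along $x_i\mapsto x_i^N$ is fully faithful, and it sends the $Q(\mu,\ba)$ to these sheaves. Also by \eqref{eq:Hom}, rounding all positions up to multiples of $N$ gives the required approximations.

For (ii), put $c=c_j$, and take the sheaves without a part at a position $\equiv c$. For such a source, $U_c=U_{c+1}$. So the inclusion given by moving a part from $c$ to $c+1$ has its cone in $\cI^\perp$. This gives the approximations, and then the claim.

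For (iii), take the sheaves with at most one part at a position $\equiv c$. For $c'\in\{c,c+1\}$, write $[\sigma,\tau]_{c'}$ for the sheaf with a part of size $\sigma$ at $c$, a part of size $\tau$ at $c'$, and some further parts which we keep fixed. Let $\varepsilon\colon[\sigma,\tau]_{c'}\to[\sigma+1,\tau-1]_{c'}$ be the morphism which splits one variable off the second part, moves it to $c$, and symmetrises it with the first part. In \eqref{eq:Hom}, it induces the derivation of $\Sym(U_c\oplus U_{c'})$ which includes the second summand into the first. For $\sigma\ge\tau\ge1$, consider the square
\begin{equation}\label{eq:square}
\begin{CD}
[\tau-1,\sigma+1]_{c+1} @>{\varepsilon^{\sigma-\tau+1}}>> [\sigma,\tau]_{c+1}\\
@VVV @VVV\\
[\tau-1,\sigma+1]_{c} @>{\varepsilon^{\sigma-\tau+1}}>> [\sigma,\tau]_{c}\,.
\end{CD}
\end{equation}
We claim that its total complex lies in $\cI^\perp$. This is clear for a source with $U_c=U_{c+1}$. Otherwise, $U_{c+1}$ is the kernel of a linear form on $U_c$. Differentiation along this form in the second summand is a surjective endomorphism of $S=\Sym(U_c\oplus U_c)$. It commutes with $\varepsilon$ and has kernel $\Sym(U_c\oplus U_{c+1})$. So the map between the cokernels of the vertical arrows is $\varepsilon^{\sigma-\tau+1}\colon S_{\tau-1,\sigma}\to S_{\sigma,\tau-1}$, tensored with the factors of the other parts. This is bijective by the representation theory of $\mathfrak{sl}_2$.

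The upper terms of \eqref{eq:square} have fewer parts at $c$ than $[\sigma,\tau]_c$. The left terms have greater shape, and no more parts at $c$. By induction on the number of parts at $c$, and descending induction on the shape, all generators of $\cF_\lambda$ are approximable. Now apply \eqref{eq:square} to the parts $j',j$ of $Q_\bc$. The left column vanishes modulo $\cF_\lambda$, which proves (iii).
\end{proof}

For $\ba\in\IZ^l$ and $k\in K$, we define a path of size $k$ by
\[
b^k_\ba(i)=\sum_{j\le k}\Bigl\lfloor\frac{i-a_j}m\Bigr\rfloor\,.
\]

\begin{prop}\label{prop:Hom}
Modulo $\cF_\lambda$, the space $\Hom^*(Q_\ba,Q_\bc)$ is concentrated in degree zero, and $\rho$ maps it bijectively onto $A\cdot\prod_{k\in K}u_k^{d_k}$, where $d_k=\max(b_\ba^k-b_\bc^k)$.
\end{prop}

\begin{proof}
If all positions are divisible by $m$, this follows from Lemma \ref{lem:moves}(i), Lemma \ref{lem:typeA} and \eqref{eq:partproduct}. We reduce to this case.

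Form a periodic word by writing a letter $s_j$ at each point of $a_j+m\IZ$ and a letter $t_j$ at each point of $c_j+m\IZ$. At equal positions, the letters $t$ come first. By Lemma \ref{lem:moves}(i), we have as much room between the letters as we need. By (ii) and its dual, we may move letters freely as long as no $s$ passes a $t$. By (iii) and its dual, we may also perform the moves
\begin{equation}\label{eq:words}
t_i\,t_j\,s\leftrightarrow t_i\,s\,t_j\,,\qquad t\,s_j\,s_i\leftrightarrow s_j\,t\,s_i\qquad(i<j)\,,
\end{equation}
where the omitted indices are arbitrary. All these isomorphisms are induced by inclusions, so they commute with $\rho$.

The function $b_\ba^k-b_\bc^k$ goes up by one at each $s_j$ and down by one at each $t_j$ with $j\le k$. If the letter with index $j$ in \eqref{eq:words} is counted, then so is the one with index $i$. Hence none of the moves changes the maximum $d_k$.

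There are $l$ gaps between the letters $s$ in a period. A gap containing two letters $t$ can pass one on to the next gap. Repeating this until an empty gap is filled, and iterating, we make the word alternating. For $i<j$, we can then interchange consecutive letters $t_i,t_j$ by
\[
t_i\,s\,t_j\,s\ \to\ t_i\,t_j\,s\,s\ \to\ t_j\,t_i\,s\,s\ \to\ t_j\,s\,t_i\,s\,,
\]
where we reorder the two letters $s$ as needed before the last move.

In this way, we reach the cyclic order $t_1,\dots,t_l$. Indeed, suppose that $t_1,\dots,t_{j-1}$ are in the correct cyclic order. The one among them which most closely precedes $t_j$ can be moved to the right past $t_j$, and we repeat this until $t_j$ is in its place.

Finally, working from right to left, the first move in \eqref{eq:words} turns $t_1\,s\,t_2\,s\cdots t_l\,s$ into $t_1\cdots t_l\,s\cdots s$. Now all letters can be moved to positions divisible by $m$.
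\end{proof}

\subsection{The Filtration Indexed by Partitions}

\begin{prop}\label{prop:coarse}
The category $\D_G(V)$ is filtered by the algebras
\[
B\otimes\Lambda\bigl(\cP(0,n+1;K),M(K,e)\bigr)\,,
\]
one for each partition $\lambda$ of $n$, with $B$ and $K$ associated to $\lambda$ as above.
\end{prop}

\begin{proof}
The restrictions to $G$ of the $Q(\mu,\ba)$ split-generate $\D_G(V)$, and we filter by their shapes. Let $z=(x_1\cdots x_n)^d$. Restriction followed by induction sends $Q(\mu,\ba)$ to the sum of the sheaves $z^tQ(\mu,\ba)$ for $0\le t<e$, in which all positions are increased by $td$. So restriction and induction preserve the filtrations, and descend to adjoint functors between the quotients. In these quotients, we obtain
\[
\Hom^*_G(Q_\ba,Q_\bc)=\bigoplus_{t=0}^{e-1}z^t\cdot\Hom^*_{\hG}(z^tQ_\ba,Q_\bc)\,.
\]
In the same way, $\Hom_G(Q_\ba,N^\circ)$ is free of rank one over $A^\circ[z]/(z^e-\prod u_k^k)=B\otimes\IC[M(K,e)]$. So $\rho$ extends multiplicatively, with values in this ring.

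The map $\ba\mapsto(b_\ba^k)_{k\in K}$ is a surjection onto $\cP(0,n+1;K)$, the upper bound being vacuous. By Proposition \ref{prop:Hom}, $\rho$ identifies $\Hom_G^*(Q_\ba,Q_\bc)$ with the $B$-span of the $\mu\in M(K,e)$ satisfying $\mu\, b_\ba\le b_\bc$.
\end{proof}

\section{The Semi-Orthogonal Decomposition}\label{sect:sod}

We now decompose strips into thin ones. This has to be done without breaking the symmetry given by $z$.

\subsection{Costs and Exchanges}
Let $\cP=\cP(\alpha,\beta;K)$ be a non-rigid strip. In this section, we number its paths $b^1,\dots,b^r$, and put $w^0=\alpha$ and $w^{r+1}=\beta$. A \emph{slot} is a pair $(i,t)$ consisting of a \emph{site} $i\in\IZ/m$ and an integer with $\alpha(i)<t\le\beta(i)$. An element $p\in\cP$ assigns to this slot the \emph{letter} $\ell_p(i,t)=l$ for which $w^{l-1}(i)<t\le w^l(i)$. Each of the letters $1,\dots,r+1$ occurs.

A \emph{cost} is a real function $\chi$ on the slots which is strictly increasing in $t$. It defines the \emph{energy}
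\[
E(p)=-\sum_s\ell_p(s)\chi(s)\,.
\]
Let $s,s'$ be slots at different sites with letters $l<l'$, and let $i,j\in\IZ$ be lifts of their sites. The corresponding \emph{exchange} adds the function
\[
x\mapsto\lfloor(x-j)/m\rfloor-\lfloor(x-i)/m\rfloor
\]
to $b^l,\dots,b^{l'-1}$. The result lies in $\cP$. It is greater than $p$ if $j<i$, and smaller if $j>i$. Its letters arise by swapping those of $s$ and $s'$, and then sorting the letters at each site. Any non-trivial sorting lowers the energy. We call the exchange \emph{improving} if $\chi(s)>\chi(s')$, in which case it lowers $E$. Note that $l<l'$ and $\chi(s)>\chi(s')$ already force the sites to differ.

\subsection{Convexity of Intervals}
We recall two facts on the affine symmetric group $\widetilde\sym_N$. Its elements are the bijections $y$ of $\IZ$ with $y(j+N)=y(j)+N$ whose \emph{window} $y(1),\dots,y(N)$ has sum $\binom{N+1}2$.

First, the Bruhat order is given by comparison of the numbers $\#\{j>J\mid y(j)\le x\}$ for all $J$ and $x$; see \cite[Thm.\ 8.3.7]{BB}. Second, label each covering relation $y\lessdot ty$ by the positive root of the reflection $t$. A \emph{reflection order} is a total order on the positive roots in which a positive combination of two roots lies between them. By \cite[Prop.\ 4.3]{Dyer}, for each reflection order, every Bruhat interval has exactly one maximal chain with increasing labels.

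If $a_1<\dots<a_N$ is the sorted window of $y$, we put $B_y^k(x)=\sum_{j\le k}\lfloor(x-a_j)/N\rfloor$.

\begin{lemma}\label{lem:Bruhat}
If $y\le y'$, then $B_y^k\le B_{y'}^k$ for all $k$. The converse holds if both windows are increasing.
\end{lemma}

\begin{proof}
A reflection which increases the length either permutes the window, or replaces two entries $a,a'$ by $a-hN$ and $a'+hN$, where $h\ge1$ and $a<a'+hN$. This preserves the sum of the two terms $\lfloor(x-\cdot)/N\rfloor$ and does not decrease their maximum. As $B^k_y(x)$ is the sum of the $k$ largest terms, the first claim follows. For an increasing window and $0\le J<N$, we have
\[
\#\{j>J\mid y(j)\le x\}=\max_{0\le k\le N}\bigl(B_y^k(x)+k-\min(J,k)\bigr)\,,
\]
which gives the converse.
\end{proof}

\begin{prop}\label{prop:convex}
Let $\chi$ be injective, and let $I=[p,p']$ be an interval of $\cP$. All elements of $I$ which admit no improving exchange inside $I$ have the same letters. In particular, they are exactly the elements minimising $E$ on $I$.
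\end{prop}

\begin{proof}
We may assume that $p\ne p'$ and, after subtracting a fixed path, that $\alpha=0$. Let $N$ be the number of slots. Number the slots over all sites $i\in\IZ$ by the integers, in lexicographic order. Let $\nu(i)$ be the number of the last slot at a site $\le i$.

\emph{Step 1: Lifting to a Bruhat interval.} For $q\in I$, choose integers $a_1,\dots,a_N$ with sum $\binom{N+1}2$, whose residues list the slots by increasing letter and, for equal letters, by increasing cost. Put $B^k(x)=\sum_{j\le k}\lfloor(x-a_j)/N\rfloor$. We can arrange that $B^{k_l}\circ\nu=b^l$ for all $l$. Then
\[
B^{k_l}(x)=\min\bigl(b^l(i-1)+x-\nu(i-1),\,b^l(i)\bigr)\qquad\text{for }\nu(i-1)\le x\le\nu(i)\,,
\]
which is monotone in $q$. The other $B^k$ with $k<N$ can still be changed by arbitrary constants. We choose these constants so small for $p$, and so large for $p'$, that the functions $B^k$ of every $q\in I$ lie between those of $p$ and $p'$.

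Now fix $c_1,\dots,c_N\in N\IZ$ with sum zero and $c_{j+1}-c_j\ge L$, where $L$ is large. Let $y_q$ have the increasing window $(a_j+c_j)_j$. By Lemma \ref{lem:Bruhat}, all $y_q$ lie in $J=[y_p,y_{p'}]$. For every $y\in J$, the functions $B^k_y$ lie between those of the end points. So the sorted window of $y$ differs from $(c_j)_j$ by at most a constant $C$ independent of $L$. Moreover, after subtracting the $c_j$, the functions $B^{k_l}\circ\nu$ of $y$ define an element of $I$.

\emph{Step 2: The labels.} Consider a covering $y\lessdot ty$ in $J$, where $t$ swaps the values $i<i'$. One window entry increases by $i'-i$, and another one decreases by $i'-i$. There are two possibilities.

Either $i'-i\ge L-2C$, and the two entries change places in the sorted window. Then the sequence of residues of the sorted window is unchanged. We call such a label \emph{long}.

Or $i'-i\le2C$, and two residues in this sequence are interchanged. We call such a label \emph{short}. As $y^{-1}(i)<y^{-1}(i')$, the earlier of the two entries has residue $i'$ in $y$ and residue $i$ in $ty$. A short label is \emph{negative} or \emph{positive} according to the sign of $\chi(i)-\chi(i')$. Going up along a negative label, or down along a positive one, moves the earlier entry to a cheaper slot. We call these steps \emph{improving}. An improving step at $y_q$ involves two different letters, so it induces an improving exchange of $q$ inside $I$.

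Order the roots by $(\chi(i)-\chi(i'))/(i'-i)$, and break ties lexicographically by further linear forms divided by the height $i'-i$. This is a reflection order. For large $L$, the negative labels come first, then the long ones, and then the positive ones.

\emph{Step 3: Uniqueness.} Let $q$ admit no improving exchange in $I$. Then the increasing chain of $[y_p,y_q]$ does not end with a positive label. So it consists of negative labels up to some $y_1$, followed by long ones. Likewise, the increasing chain of $[y_q,y_{p'}]$ consists of long labels up to some $y_2$, followed by positive ones. The sorted windows of $y_1,y_q,y_2$ have the same residues, so their functions $B^k$ differ by constants.

Suppose that the increasing chain of $[y_1,y_2]$ has a short label. Then there is an improving step at $y_1$ or $y_2$ inside $[y_1,y_2]$, involving entries with indices $j<j'$. Choose $j\le k<j'$ with $\chi(a_k)>\chi(a_{k+1})$. Then $k=k_l$ for some $l$. The step changes $B^k$, so $B^k_{y_1}\neq B^k_{y_2}$. Hence we can add $1$ to the path $b^l$ of $q$, or subtract $1$ from it, without leaving $I$. But then the slots $a_k$ and $a_{k+1}$ can be exchanged inside $I$, using lifts of their sites at distance less than $m$. This contradicts the choice of $q$.

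So the increasing chains of $[y_p,y_1]$, $[y_1,y_2]$ and $[y_2,y_{p'}]$ combine to the unique increasing chain of $J$. Thus $y_1$ does not depend on $q$, and it determines the letters of $q$.
\end{proof}

\begin{cor}\label{cor:contractible}
For every cost, every interval $I$ and every $t\in\mathbb R$, the poset $I\cap\{E<t\}$ is empty or contractible.
\end{cor}

\begin{proof}
As $E$ takes finitely many values, we may assume that $t$ is not one of them, and perturb $\chi$ to make it injective. Order $I$ totally by $E$, then by $\sum_lb^l(0)$, and then arbitrarily. In every subinterval, each element except the first is comparable to an earlier one. For elements not minimising $E$, this is Proposition \ref{prop:convex}. The minimisers have the same letters, so their pointwise minimum is one of them, and it is the first element.

We show by induction on the size of a subinterval $[p,p']$ that its non-empty initial segments are contractible. A segment containing $p$ or $p'$ is a cone. Otherwise, we add its elements one at a time. The link of a new element $q$ is the join of initial segments of $[p,q]$ and $[q,p']$. By induction, each of them is empty or contractible. Unless $q$ is the first element, they are not both empty, so the link is contractible.
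\end{proof}

\subsection{Splitting a Strip}

\begin{prop}\label{prop:split}
Let $X\times\cP$ be a product of strips with the action of $M=M(K',f)$, where $\cP$ is a non-rigid strip. Then $X\times\cP$ decomposes into periodic posets $X\times\cS$, where $\cS$ is a product of strips obtained by freezing some of the paths of $\cP$, possibly none, and tightening the bounds of the others. If the freezing does not decrease $f$, then the factors of $\cS$ are $f$-thin.
\end{prop}

\begin{proof}
Choose a cost such that two slots have equal cost exactly if they lie in the same orbit under translation by $m/f$. Then $E$ is $M$-invariant.

\emph{The classes.} Call $l\in\{1,\dots,r\}$ \emph{frozen} for $p\in\cP$ if some slot with letter $l$ is more expensive than some slot with letter $l+1$. The frozen indices cut the sequence of letters into \emph{runs}, which we number increasingly. We write $R(s)$ for the run of the letter of a slot $s$. Within each run, the letters increase weakly with the cost.

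Let $\cS(p)$ be the set of elements with the same frozen paths as $p$, in which the letters of each of these runs increase weakly with the cost. These are the elements of minimal energy with the given frozen paths. They all have the same number of occurrences of each letter at each cost, and hence the same frozen indices. So the \emph{classes} $\cS(p)$ partition $\cP$, and the stabiliser of a class is the stabiliser of its frozen paths.

In $\cS(p)$, a non-frozen increment $w^l$ arises from the preceding frozen one, or from $\alpha$, by filling a prescribed number of the cheapest slots of its run. Either this determines $w^l$, or it leaves the choice of a proper non-empty subset of the slots of one cost in this run. Grouping the paths by run and by this cost exhibits $\cS(p)$ as a product of strips. For each non-rigid factor, the difference of the bounds is the indicator function of a subset of a coset of $(m/f)\IZ$. If $f$ does not decrease, this subset has period $m/f$, so it is the whole coset.

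\emph{Ordering the classes.} An \emph{inversion} is a pair of slots $(s_1,s_2)$ with $R(s_1)<R(s_2)$ and $\chi(s_1)>\chi(s_2)$. Its \emph{length} is the site of $s_1$ minus the site of $s_2$, taken in $\{1,\dots,m-1\}$. Let $\Phi(p)$ be the sum of the lengths of all inversions. It is $M$-invariant and constant on classes. We claim:
\begin{equation}\label{eq:claim}
\begin{gathered}
\text{if $p\le p'$ both minimise $E$ on $[p,p']$,}\\
\text{then $p'\in\cS(p)$ or $\Phi(p')<\Phi(p)$.}
\end{gathered}
\end{equation}
This implies the proposition. Indeed, filter by the values of $E$. By Corollary \ref{cor:contractible} and Lemma \ref{lem:quotient}, the morphisms in a graded piece are given by the intervals without an element of smaller energy. All intervals between members of one class are of this kind. By \eqref{eq:claim}, the resulting algebra is triangular with respect to $\Phi$, and its diagonal blocks are the algebras of the $X\times\cS(p)$, one for each $M$-orbit of classes.

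\emph{Proof of \eqref{eq:claim}.} Suppose first that $p$ and $p'$ have the same letters, so their paths differ by constants. If the constant were positive for a frozen $l$, an improving exchange of the letters $l,l+1$ would be possible in $[p,p']$. Hence $p'\in\cS(p)$.

Otherwise, perturb $\chi$ slightly to an injective cost for which $p'$ has smaller energy than $p$. Proposition \ref{prop:convex} gives an exchange of slots $s,s'$ which improves the perturbed energy, with letters $l<l'$, lifts $j<i$, and result $p''\le p'$. As $E(p)$ is minimal, $\chi(s)=\chi(s')$ and no sorting takes place. So $p''$ has the same energy and the same runs as $p$. By induction on the size of the interval, it suffices to prove \eqref{eq:claim} for $p\le p''$.

If $R(s)=R(s')$, then $p''\in\cS(p)$. Let $R(s)<R(s')$, with the runs taken in $p$. The set of inversions involving a third slot $v$ changes only in the following two cases.
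\begin{enumerate}
\item[(a)] $\chi(v)>\chi(s)$ and $R(s)\le R(v)<R(s')$. The inversion $(v,s')$ is replaced by $(v,s)$. Here $l\le\ell_p(v)<l'$. If the site of $v$ had a lift in $(j,i]$, exchanging $v$ and $s'$ would lower the energy inside $[p,p'']$. So there is no such lift, and the length drops by $i-j$.
\item[(b)] $\chi(v)<\chi(s)$ and $R(s)<R(v)\le R(s')$. The inversion $(s,v)$ is replaced by $(s',v)$. Here $l<\ell_p(v)\le l'$. If the site of $v$ had a lift in $[j,i)$, exchanging $s$ and $v$ would lower the energy inside $[p,p'']$. So again the length drops by $i-j$.
\end{enumerate}
The last letter of the run $R(s)$ is frozen. Hence there are slots $v_1,v_2$ in the runs $R(s)$ and $R(s)+1$ with $\chi(v_1)>\chi(v_2)$. Then $v_1$ satisfies (a) or $v_2$ satisfies (b). Thus $\Phi(p'')<\Phi(p)$.
\end{proof}

\subsection{The Pieces}
Start with the algebra of a partition $\lambda$ in Proposition \ref{prop:coarse}. Suppose that the paths with sizes in $K^\circ\subset K$ have been frozen, and that the remaining group is $M=M(K\setminus K^\circ,f)$.

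\begin{lemma}\label{lem:class}
Assume that $K^\circ=\emptyset$, or that $e<m$, or that one of the following holds:
\begin{enumerate}
\item[(i)] some frozen increment is neither constant nor the indicator function of a coset of a subgroup of $\IZ/m$;
\item[(ii)] at least two paths are frozen, and one of them has a non-constant increment.
\end{enumerate}
Then $\Spec(B\otimes\IC[M_+])\cong Y_g$ for some $g\in G$.
\end{lemma}

\begin{proof}
Give $g$ exactly $r_k$ cycles of length $k$ and colour $0$ for $k\notin K^\circ$, and $r_k-1$ such cycles for $k\in K^\circ$. If $K^\circ=\emptyset$, then $f=e$, and this defines $g$. Otherwise, there remain $h=\sum_{k\in K^\circ}k$ coordinates, and $f\mid h$. Each of (i) and (ii) implies $f<m$ and $h>f$.

If $h>f$, add two cycles of lengths $f$ and $h-f$, with colours $f$ and $-f$. If $h=f$, then $e<m$, and we add one cycle of length $f$ and colour $e$. Now apply Lemma \ref{lem:Yg}. For $k\in K^\circ$, the factor $u_k^k$ is an $f$-th power, so it does not affect the normalisation.
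\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Apply Proposition \ref{prop:split} repeatedly to a factor which is not $f$-thin, starting with the strips of Proposition \ref{prop:coarse}. Each step decreases $f$, or keeps $f$ and decreases the number of such factors. So $\D_G(V)$ is filtered by algebras $\Lambda=B\otimes\Lambda(\cS,M)$, where $M=M(K',f)$ and $\cS$ is a product of $f$-thin strips.

To see that $\Lambda$ is regular, run the same procedure on $(\cS,M(K',1))$. Every $1$-thin strip is rigid. Hence, for $\Lambda_0=B\otimes\Lambda(\cS,M(K',1))$, the category $\Perf(\Lambda_0)$ is filtered by polynomial rings. The algebra $\Lambda_0$ is finite over $B[u_k\mid k\in K']$. By Lemma \ref{lem:admissible}, applied to $\Perf(\Lambda_0)\subset\D(\Lambda_0)$, it is regular. Up to Morita equivalence, $\Lambda$ is strongly $\IZ/f$-graded with degree zero part $\Lambda_0$. So it is regular by Maschke's argument. Now Lemma \ref{lem:admissible}, with $R=\reg(V)^G$, turns the filtration of $\D_G(V)$ into a semi-orthogonal decomposition.

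Inverting the $u_k$ turns $\Lambda$ into a matrix algebra over $B\otimes\IC[M]$. The centre of $\Lambda$ is the $B$-span of the $\mu\in M$ with $\mu p\le p$ for all $p$. It contains the $u_k$ and is contained in $B\otimes\IC[M_+]$, which is therefore its normalisation.

It remains to check the hypothesis of Lemma \ref{lem:class} for $e=m$. When the first path is frozen, we still have $f=m$, so the cost of a slot $(i,t)$ depends only on $t$. Hence the frozen increment takes two values which differ by at least $2$, and (i) holds.
\end{proof}

\section{The Toric Components}\label{sect:toric}

We decompose some of the posets $\cB(f,K)$ further. A \emph{chain} is a poset isomorphic to $\IZ$. A \emph{slab} is a subposet
\[
\bigl\{(x,t)\in\IZ^2\mid x+qt\in[c,c+q]+f\IZ\bigr\}\,,\qquad0<q<f\,,
\]
of $\IZ^2$ with the product order. All constructions below commute with translations of the argument and with adding constants to paths. So they can be applied to one factor of a product at a time, for any of our groups $M$. The other factors are absorbed into the posets called $X$.

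\subsection{Straightening a Path}
Let $L=\cB(f,\{k\})$. We say that $b\in L$ has a \emph{step} at $i$ if $b(i)>b(i-1)$. The function $\tilde b(i)=b(i)-ik/f$ is periodic. We call $h(b)=\max\tilde b$ the \emph{height} and $\max\tilde b-\min\tilde b$ the \emph{width} of $b$. A path of width less than $1$ is given by $b(i)=\lfloor h(b)+ik/f\rfloor$, so these paths form a chain $C$.

The other paths form finitely many orbits under translations and addition of constants. We remove these orbits one at a time, in decreasing lexicographic order of the pair (width, mean of $\tilde b$ minus height). This gives subsets $L=L_0\supset L_1\supset\dots\supset C$.

Let $O=L_t\setminus L_{t+1}$ and $b\in O$. Define $b^+$ by adding $1$ to $b$ at all minima of $\tilde b$. At a minimum $j$, there is no step, while there is one at $j+1$. So $b^+\in L$. It has the same height as $b$ and smaller width, so it lies in $L_{t+1}$. Moreover,
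\begin{equation}\label{eq:cover}
b'\in L_t\,,\ b'>b\quad\Longrightarrow\quad b'\ge b^+\,.
\end{equation}
Otherwise $\tilde b'$ would have the same minimum as $\tilde b$, at least the same maximum, and a larger mean, so $b'$ would have been removed earlier.

\begin{lemma}\label{lem:straighten}
Let $\cS\subset X\times L_t$ be an invariant subposet. Let $\pi\colon\cS\to X\times L_{t+1}$ be the map which replaces each $b\in O$ by $b^+$. For $b\in O$, put $X(b)=\{x\mid(x,b),(x,b^+)\in\cS\}$. Assume that for each $(x,b)\in\cS$ with $b\in O$, there is an $x_0\in X(b)$ with $x_0\le x$ such that
\begin{equation}\label{eq:star}
(x',b')\in\cS\,,\quad x'\le x\,,\quad b'\le b^+\,,\quad b'\not\le b\quad\Longrightarrow\quad x'\le x_0\,.
\end{equation}
Then $\cS$ decomposes into $\pi(\cS)$ and posets $X(b)$, in which $b$ is frozen.
\end{lemma}

\begin{proof}
For $x\in X(b)$, let $T(x,b)=P_{(x,b^+)}/P_{(x,b)}$. For a presheaf $Y$, the complex $\RHom(T(x,b),Y)$ is the fibre of $Y(x,b^+)\to Y(x,b)$. Take $Y=T(x',b')$. If $Y(x,b)\neq0$, this map is bijective by \eqref{eq:cover}. So the fibre is non-zero only if $x\le x'$, $b\le b'$ and $b^+\not\le b'$. By \eqref{eq:cover}, this means $x\le x'$ and $b=b'$, and then the fibre is $\IC$. Hence the $T(x,b)$ generate an orthogonal sum of the categories of the posets $X(b)$.

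For $s\in\cS$, let $Y_s\supset P_s$ be the presheaf which is $\IC$ on $\{s'\mid\pi(s')\le\pi(s)\}$. It is right orthogonal to all $T(x,b)$. If the path of $s$ is not in $O$, then $Y_s=P_s$ by \eqref{eq:cover}. If $s=(x,b)$ with $b\in O$, then $Y_s/P_s=T(x_0,b)$ by \eqref{eq:star}. So modulo the $T(x,b)$, the morphisms from $P_{s'}$ to $P_s$ are given by $Y_s(s')$. This identifies the quotient with the category of $\pi(\cS)$.
\end{proof}

If $x\in X(b)$, we can take $x_0=x$. In particular, $X\times L$ decomposes into $X\times C$ and copies of $X$.

\begin{lemma}\label{lem:window}
Let $W\times X\subset\cS\subset\IZ^2\times X$ be invariant subposets. Assume that $v+e_1$, $v+e_2$ and $v+e_1+e_2$ lie in $W$ whenever $(v,x)\in\cS$ and $v\notin W$. Then $\cS$ decomposes into $W\times X$ and fibres of $\cS$ over points $v\notin W$.
\end{lemma}

\begin{proof}
Let $p\le p'$ lie outside $W\times X$. If they lie in the same fibre, then $[p,p']\cap(W\times X)$ is empty. Otherwise, it is the union of its parts above $p+e_1$ and above $p+e_2$. Each non-empty part has a least element, and if both are non-empty, so does their intersection. So the union is contractible, and Lemma \ref{lem:quotient} applies.
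\end{proof}

\subsection{Posets with Two or Three Paths}

\begin{lemma}\label{lem:onek}
For $1<k<f$, the poset $\cB(f,\{1,k\})$ decomposes into products of chains and slabs.
\end{lemma}

\begin{proof}
The paths of size one are $\lfloor(i-a)/f\rfloor$ for $a\in\IZ$. So our poset consists of the pairs $(a,b)$ such that $b\in L$ has a step at $a$, with the order on $a$ reversed. Let $\cl_t(b)$ be the least element of $L_t$ above $b$, which exists by \eqref{eq:cover}. Let $\cS_t$ be the image of the poset under $\cl_t$.

For $b\in L$ and $a\in\IZ$, let $a_0\le a$ be the last step of $b$ up to $a$. Subtracting $1$ from $b$ on $[a_0,a)+f\IZ$ gives the greatest path $b^{(a)}\le b$ with a step at $a$. Hence $(a,b)\in\cS_t$ if and only if $\cl_t(b^{(a)})=b$.

We check \eqref{eq:star} for $(a,b)\in\cS_t$ with $b\in O$ and $(a,b^+)\notin\cS_t$. We have $b\le\cl_t((b^+)^{(a)})<b^+$, so $\cl_t((b^+)^{(a)})=b$ by \eqref{eq:cover}. Let $a_0<a<a_1$ be the steps of $b^+$ adjacent to $a$. Then $b$ agrees with $b^+$ outside $[a_0,a)+f\IZ$. As $k\ge2$, we have $a_1<a_0+f$. So both paths have a step at $a_1$, and $a_1\in X(b)$. If $(a',b')\in\cS_t$ with $a\le a'<a_1$ and $b'\le b^+$, then
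\[
b'=\cl_t\bigl(b'^{(a')}\bigr)\le\cl_t\bigl((b^+)^{(a')}\bigr)\le\cl_t\bigl((b^+)^{(a)}\bigr)=b\,.
\]
So \eqref{eq:star} holds with $x_0=a_1$. The posets $X(b)$ are chains.

We are left with the pairs $(a,b)\in\IZ\times C$ such that $h(b^{(a)})=h(b)$. The maxima of $\tilde b$ are steps, and there are $\gcd(k,f)$ of them in each period. Passing to $b^{(a)}$ lowers at most one of them. So if $\gcd(k,f)>1$, we get all of $\IZ\times C$.

Let $\gcd(k,f)=1$, and choose $0<q<f$ with $qk\equiv-1\bmod f$. We use the coordinates $x=-a$ and $t=fh(b)$. The maxima are the $i\equiv qt$, and the excluded $a$ are those with $i<a<i+\lceil f/k\rceil$. So our poset is
\[
\bigl\{(x,t)\in\IZ^2\mid x+qt\in[0,\,f-\lceil f/k\rceil]+f\IZ\bigr\}\,.
\]
From $k(f-q)\equiv1$ and $k\ge2$, we get $k(f-q)>f$, hence $q\le f-\lceil f/k\rceil$. As long as there are more than $q+1$ residues, Lemma \ref{lem:window} removes the lowest one and splits off points. We end with a slab.
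\end{proof}

\begin{lemma}\label{lem:four}
The posets $\cB(4,\{2,3\})$ and $\cB(4,\{1,2,3\})$ decompose into products of chains and slabs.
\end{lemma}

\begin{proof}
The paths of size three are $i-\lfloor(i-c)/4\rfloor$ for $c\in\IZ$. So $\cB(4,\{1,2,3\})$ consists of the triples $(a,b,c)$, where $b$ has size two, has a step at $a$, and has no step at $c$. The order is reversed on $a$, but not on $c$.

The paths $b\notin C$ form a single orbit. Up to translation, $b$ has its steps at $0,1$, and $b^+$ has its steps at $-1,1$. A path $b'\le b^+$ with $b'\not\le b$ has a step at $-1$ and no step at $0$. So we satisfy \eqref{eq:star} by increasing $a$ by one if $a\equiv0$, and decreasing $c$ by one if $c\equiv3$. The poset $X(b)=\{a\equiv1,\,c\equiv2\}$ is a product of two chains.

The image in $\IZ\times C\times\IZ$ consists of all triples with $c-a\equiv2,3$, together with the triples with $c-a\equiv1$ and a step at $a$. In the coordinates $(-a,c)$, Lemma \ref{lem:window} removes the latter and splits off chains. The product of $C$ and a slab with $q=1$ remains.

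For $\cB(4,\{2,3\})$, we omit $a$. The image is then all of $C\times\IZ$.
\end{proof}

\subsection{Chains and Slabs as Toric Stacks}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
If $e\le4$, the posets $\cB(f,K)$ in Theorem \ref{thm:all} have $K\subset\{1,2,3\}$ and $f\le4$. If $n\le4$, the set of sizes belonging to a partition is a singleton, $\{1,2\}$ or $\{1,3\}$, since its sum is at most $n$. Then only posets $\cB(f,\{k\})$ and $\cB(f,\{1,k\})$ occur. In both cases, the last two subsections show that $\D_G(V)$ is filtered by algebras $\Lambda=B\otimes\Lambda(\cS,M)$, where $\cS$ is a product of chains and slabs. Each remaining path corresponds to one coordinate of $\cS$. The associated $u_k$ decreases this coordinate and fixes the others.

Lemma \ref{lem:class} still applies. If the first freezing happens in Lemma \ref{lem:straighten} and $e=m$, then (i) holds, because a path with evenly spaced steps has width less than $1$. If it happens in Lemma \ref{lem:window}, then (ii) holds. So $\Spec(B\otimes\IC[M_+])\cong Y_g$ for some $g\in G$.

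We identify each slab, as a poset, with $\{(x,t,\gamma)\in\IZ^3\mid c\le x+qt-f\gamma\le c+q\}$. This embeds $\cS$ into some $\IZ^N$, on which $M$ acts by translations. The translation vectors define a $\IZ^N$-grading of $\IC[M]$. Let $U\subset\IA^N$ be the product of one $\IA^1$ for each chain and one $(\IA^2\setminus\{0\})\times\IA^1$ for each slab, and put
\[
\cY=\Spec B\times\bigl[(\Spec\IC[M]\times U)/\IG_m^N\bigr]\,.
\]
Consider the subgroup of $\IG_m^N$ acting trivially on $\Spec\IC[M]$. Its identity component is a product of copies of $\IG_m$, one for each slab, acting with weights $(1,q,-f)$. So $\cY$ is a smooth separated Deligne--Mumford stack with toric components. It is proper and birational over the affine quotient $\Spec(B\otimes\IC[M_+])\cong Y_g$.

Each $p\in\IZ^N$ defines a line bundle $\reg(p)$ on $\cY$, and
\[
\Hom^*(\reg(p),\reg(p'))=B\otimes\bigoplus_{\mu\in M}\mathsf H^*(U,\reg_U)_{p'-\mu p}\,.
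\]
The higher cohomology of $(\IA^2\setminus\{0\})\times\IA^1$ lives in degrees with $x+qt-f\gamma\le-q-1$. These are not differences of two points of the slab. So the $\reg(p)$ with $p\in\cS$ have no higher extensions, and their endomorphism algebra is $\Lambda$. By the Koszul complexes of the factors $\IA^2\setminus\{0\}$, they generate all $\reg(p)$, and hence $\D(\cY)$. Thus they form a tilting bundle, $\Lambda$ is regular, and $\D(\Lambda)\cong\D(\cY)$. We apply Lemma \ref{lem:admissible} and split each $\cY$ into its components.

Finally, let $e\le2$. Then all thin strips are already chains. For $f=1$, they are rigid. For $f=2$, the non-rigid ones belong to the odd $k$, and $u_k$ translates them by $-2$. So each component of $\cY$ is of the form $[\IA^{N'}/H]$, where $H\subset\mathsf{SL}_{N'}$ is the group of even sign changes of some of the coordinates. The quotient $\IA^{N'}/H$ has a projective crepant resolution, since twice a standard simplex has a regular unimodular triangulation \cite[Ch.\ III]{KKMS}. For a finite abelian subgroup of $\mathsf{SL}_{N'}$, every projective crepant resolution is derived equivalent to the quotient stack by \cite[Thm.\ 3]{KawToric}.
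\end{proof}

\section{Final Comments}\label{sect:final}

\subsection{Rank Two}\label{subsect:ranktwo}
Let $n=2$. For $\lambda=(2)$, we have $K=\{1\}$, and $B$ has one variable. The construction gives one piece $\D(\IA^2)$ and $d-1$ pieces $\D(\IA^1)$, belonging to the identity and the diagonal reflections. For $\lambda=(1,1)$, we have $K=\{2\}$ and $B=\IC$. The poset without a frozen path is a chain on which $M$ acts transitively. It gives $\gcd(2,e)$ copies of $\D(\IA^1)$, one for each remaining class of reflections. All other pieces are points. As the Grothendieck group has rank equal to the number of conjugacy classes, there is one point for each class with $V^g=0$. This is the main theorem of \cite{Krug} over $\IC$.

\subsection{Affine Pieces Do Not Suffice}

\begin{proof}[Proof of Proposition \ref{prop:noaffine}]
Let $g$ be a transposition if $e\ge3$, and a $3$-cycle if $e=2$. By Lemma \ref{lem:Yg}, $V^{(g)}$ is the product of an affine space and the normalisation of $\{z^e=u_1u_2^2\}$ or of $\{z^2=u_1u_3^3\}$, respectively. Both surfaces are singular. The pointwise stabiliser of $V^g$ is $\sym_2$ or $\sym_3$, so all elements with fixed space $V^g$ are conjugate in it. Let $Z\subset V/G$ be the image of $V^g$. It follows that $[g]$ is the only class whose fixed space has image $Z$, and that $V^{(g)}$ is the normalisation of $Z$.

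Suppose that $\D_G(V)$ decomposes into the derived categories of smooth connected affine varieties $Y_i$. Each $\reg(Y_i)$ is the endomorphism algebra of an object, so it is finite over $R=\reg(V)^G$. By additivity of Hochschild homology \cite[Lem.\ 1.2.1]{PvdB} and \eqref{eq:HH}, there is an isomorphism of $R$-modules
\[
\bigoplus_i\reg(Y_i)\cong\bigoplus_{[h]}\reg(V^{(h)})\,.
\]
On both sides, take the submodule annihilated by the ideal of $Z$, and divide by its $\reg(Z)$-torsion. This leaves the summands with support $Z$, and on the right the result has rank one. So some $Y_i$ is finite and birational over $Z$. Hence $Y_i\cong V^{(g)}$, contradicting smoothness.
\end{proof}

\subsection{The Remaining Cases}
To remove the hypothesis on $e$ and $n$ from Theorem \ref{thm:toric}, it would suffice to decompose every $\cB(f,K)$ into toric pieces, compatibly with the group action. The first poset which we do not treat is $\cB(5,\{2,3\})$, occurring for $G(5,5,5)$. There, two paths have to be straightened, and straightening one changes the constraints on the other. For $e,n\ge5$, we therefore only obtain the noncommutative pieces of Theorem \ref{thm:all}.

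\begin{thebibliography}{FKMO}

\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[CDM]{CDM} F.~Caselli, M.~D'Adderio and M.~Marietti, \emph{Weak generalized lifting property, Bruhat intervals and Coxeter matroids}, arXiv:1904.10208.

\bibitem[Dri]{Drinfeld} V.~Drinfeld, \emph{DG quotients of DG categories}, J.~Algebra 272 (2004), 643--691.

\bibitem[Dye]{Dyer} M.~Dyer, \emph{Hecke algebras and shellings of Bruhat intervals}, Compositio Math. 89 (1993), 91--115.

\bibitem[FKM]{FKM} E.~Feigin, A.~Khoroshkin and I.~Makedonskyi, \emph{Parahoric Lie algebras and parasymmetric Macdonald polynomials}, arXiv:2311.12673.

\bibitem[FKMO]{FKMO} E.~Feigin, A.~Khoroshkin, I.~Makedonskyi and D.~Orr, \emph{Peter--Weyl theorem for Iwahori groups and highest weight categories}, arXiv:2307.02124.

\bibitem[IN]{IN} A.~Ishii and S.~Nimura, \emph{Derived McKay correspondence for real reflection groups of rank three}, arXiv:2504.01387.

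\bibitem[Ish]{Ishii} M.~Ishii, \emph{Tableau models for semi-infinite Bruhat order and level-zero representations of quantum affine algebras}, arXiv:2105.01518.

\bibitem[Kat]{Kato} S.~Kato, \emph{Kostka polynomials of $G(\ell,1,m)$}, preprint.

\bibitem[Kaw1]{KawToric} Y.~Kawamata, \emph{Derived categories of toric varieties III}, Eur. J. Math. 2 (2016); numbering as in arXiv:1412.8040.

\bibitem[Kaw2]{Kaw3} Y.~Kawamata, \emph{Derived McKay correspondence for $GL(3,\mathbf C)$}, Adv. Math. 328 (2018); arXiv:1609.09540.

\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Mathematics 339, Springer, 1973.

\bibitem[Kru]{Krug} A.~Krug, \emph{Semi-orthogonal decompositions for rank two imprimitive reflection groups}, arXiv:2504.06916.

\bibitem[Pan]{Pan} S.~Pan, \emph{A counterexamples to the Polishchuk--Van den Bergh conjecture on curves}, arXiv:2610.10147.

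\bibitem[PVdB]{PvdB} A.~Polishchuk and M.~Van den Bergh, \emph{Semiorthogonal decompositions of the categories of equivariant coherent sheaves for some reflection groups}, J.~Eur. Math. Soc. 21 (2019), 2653--2749.

\end{thebibliography}

\end{document}
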